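\documentclass[aps,prx,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ws}{W^{\star}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kin}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Chain breaking in the ground state of the random-field XXZ chain sets in at the saturation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most polarized spin of a disordered chain has been proposed as a marker of the superfluid to Bose-glass transition. In this scenario, its deviation $\delta_{\min}$ from full polarization stays finite in the superfluid and decays as a power of the length $L$ in the glass. We determine the large-$L$ behavior of $\ln\delta_{\min}$ rigorously, up to constant factors, for the random-field XXZ chain at every anisotropy $|\Delta|<1$ and every disorder strength $W$. The threshold for chain breaking is exactly the saturation field $\Ws=1+\Delta$. Below it, the typical $\delta_{\min}$ stays positive, even in the Anderson insulator, and $-\ln\delta_{\min}$ diverges as $(\Ws-W)^{-1/2}$. At the threshold, $-\ln\delta_{\min}$ grows as $\ln L/\ln\ln L$. Above it the decay is algebraic, whether or not the chain is superfluid. The exponent vanishes as $1/|\ln(W-\Ws)|$ at the threshold and is asymptotic to $\log_2W$ at strong disorder. Near the threshold these scales are attained by empty intervals that a rare Mott insulator shields from the rest of the chain.
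\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}

A long disordered spin chain may contain a spin that is almost perfectly polarized. Such chain-breaking events were introduced as a diagnostic of localization at high energy~\cite{Dupont,LLM,CL}. Colbois, Chepiga, Adam, Lemari\'e and Laflorencie~\cite{CCALL} carried the idea over to the ground state, where interacting bosons undergo a Berezinskii-Kosterlitz-Thouless (BKT) transition from a superfluid (SF) to a Bose glass (BG)~\cite{GS,Altman,PPS,Doggen}.

Their observable is the smallest deviation $\delta_{\min}$ from full polarization in a sample. From density matrix renormalization group data on up to about a hundred sites, they infer that its typical value has a limit $\delta_\infty>0$ in the SF. In the strong-disorder regime they find that $\delta_\infty$ reaches zero at the critical disorder $W_c$, beyond which $\delta_{\min}\sim L^{-\gamma}$. They conjecture that $\delta_\infty=0$ in the whole BG, although they also mention the alternative that it stays positive in the weakly disordered part.

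Extreme values are set by configurations that short chains seldom contain, so the infinite-size limit is hard to reach numerically. Here we obtain it analytically. We know of no earlier rigorous result on this observable in the interacting ground state.

\subsection{Model, ground state, and saturation field}

We consider an open chain of even length $L$,
\begin{equation}
H=\sum_{x=1}^{L-1}\left(S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1}\right)-\sum_{x=1}^Lh_xS^z_x ,
\label{eq:H}
\end{equation}
with $-1<\Delta<1$ and independent fields $h_x$, uniform on $[-W,W]$, $W>0$. Let $\psi$ be the ground state in the sector $S^z_{\rm tot}=0$, and let $\langle\cdot\rangle$ denote expectations in $\psi$. Following Ref.~\cite{CCALL}, define
\begin{equation}
\delta_{\min}=\min_x\left(\tfrac12-|\langle S^z_x\rangle|\right),\qquad
\Lambda_L=-\ln\delta^{\rm typ}_{\min}=-\overline{\ln\delta_{\min}},
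\end{equation}
with the overline denoting the disorder average. Our results hold whether the minimum runs over all sites or over the central half of the chain. We write $\gamma_-$ and $\gamma_+$ for the lower and upper limits of $\Lambda_L/\ln L$ as $L\to\infty$.

A uniform field polarizes the clean chain when it exceeds $\Ws=1+\Delta$. Doggen \emph{et al.}~\cite{Doggen} observed that long runs of fields above $\Ws$ can act as weak links, and used this to separate two regimes of the SF-BG transition. The lines $\Ws(\Delta)$ and $W_c(\Delta)$ are different. At $\Delta=0$ one has $\Ws=1$, while any disorder localizes~\cite{KS}. At $\Delta=-3/4$ one has $\Ws=0.25$, while quantum Monte Carlo gives $W_c=0.375(15)$~\cite{Doggen}.

\subsection{Main results}

Throughout, $c$ and $C$ are positive constants that depend only on $\Delta$ and may change from line to line.

\begin{theorem}
Fix $-1<\Delta<1$ and let $\eps=|W-\Ws|$. There is $\eps_0>0$ such that the following hold.

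(a) If $W<\Ws$, then $\limsup_L\Lambda_L\le C/\sqrt\eps$, so $\delta^{\rm typ}_{\min}$ stays bounded away from zero. If also $\eps<\eps_0$, then $\liminf_L\Lambda_L\ge c/\sqrt\eps$.

(b) If $W=\Ws$, then for large $L$
\begin{equation}
c\,\frac{\ln L}{\ln\ln L}\le\Lambda_L\le C\,\frac{\ln L}{\ln\ln L}.
\end{equation}

(c) If $W>\Ws$, then $\gamma_+<\infty$ and
\begin{equation}
\gamma_-\ge\max_{0<s<\eps}\frac{\arcosh(1+s)}{\ln[2W/(\eps-s)]}>0 .
\label{eq:explicit}
\end{equation}
If also $\eps<\eps_0$, then
\begin{equation}
\frac{c}{\ln(1/\eps)}\le\gamma_-\le\gamma_+\le\frac{C}{\ln(1/\eps)} .
\label{eq:onset}
\end{equation}
Finally, $\gamma_\pm/\log_2W\to1$ as $W\to\infty$.
\end{theorem}

In particular, $\delta^{\rm typ}_{\min}\to0$ if and only if $W\ge\Ws$. Part (a) at $\Delta=0$ disproves the conjecture that $\delta_\infty$ vanishes throughout the localized phase. Part (c) shows that the chain breaks inside the SF wherever $W_c>\Ws$.

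The following picture is a guide to the proof. The quantity $\Lambda_L$ is comparable to the length $\ell$ of the longest interval that can be kept free of magnons. Below $\Ws$, a magnon gains at least $\eps$ by entering an interval and pays a confinement energy of order $\ell^{-2}$, so $\ell\sim\eps^{-1/2}$. At and just above $\Ws$, the fields must lie within $\eps+\ell^{-2}$ of the edge of their distribution. This is a Lifshitz-type event~\cite{Lifshitz}, which occurs once in the sample when $\ell\,|\ln(\eps+\ell^{-2})|\sim\ln L$. The difficult step is to show that the magnon density can decay into such an interval at a rate that does not vanish with $\eps$.

Section~\ref{sec:tools} sets up the tools. Section~\ref{sec:lower} proves all the upper bounds on $\Lambda_L$. Section~\ref{sec:above} proves Eq.~\eqref{eq:explicit} and the strong-disorder limit, and Sec.~\ref{sec:scaling} proves the lower bounds near $\Ws$. Section~\ref{sec:discussion} compares the results with the numerical scenario, and Sec.~\ref{sec:outlook} lists what remains open. Three lemmas are proved in the appendices.

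\section{Hard-core bosons, world lines, and local energies}
\label{sec:tools}

\subsection{Chemical potential}

Rotate every second spin by $\pi$ about $z$. Set $b_x=S^-_x$, $n_x=S^z_x+\frac12$ and $\rho_x=\langle n_x\rangle$. The transverse coupling becomes $-\tau_x$, with $\tau_x=\frac12(b^\dagger_xb_{x+1}+{\rm h.c.})$. By the Perron-Frobenius theorem, each particle-number sector has a unique ground state, which is positive. Let $E_N$ be its energy, and put $\mu=\frac12(E_{L/2+1}-E_{L/2-1})$.

\begin{lemma}[Appendix~\ref{app:mu}]
\label{lem:mu}
(i) For arbitrary fields and any length, $E_N$ is convex in $N$.
(ii) With probability at least $1-\exp(-L^{1-o(1)})$, $|\mu|\le\mu_L:=(\ln L)^{-1/3}$.
\end{lemma}

By (i), $\psi$ is a ground state of $H-\mu S^z_{\rm tot}$ on the full Hilbert space. Subtracting its energy gives
\begin{equation}
\HH=\sum_x\left(K_x+\Ws n_xn_{x+1}\right)+\sum_xv_xn_x+{\rm const}\ \ge0,\qquad \HH\psi=0 .
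\label{eq:HH}
\end{equation}
Here $K_x=\frac12(n_x+n_{x+1})-n_xn_{x+1}-\tau_x$ is the singlet projector, so $K_x\ge0$. The potential is
\begin{equation}
v_x=-h_x-\mu-\Ws\qquad(1<x<L).
\end{equation}
Its values at the two end sites will not be needed. A single particle has the Hamiltonian $\hh=\kin+v$, where $\kin[f]=\frac12\sum_x(f_{x+1}-f_x)^2$. We write $O[f]=\langle f,Of\rangle$ for quadratic forms.

A global spin flip sends $(h,\mu,\rho)$ to $(-h,-\mu,1-\rho)$. It therefore suffices to study nearly empty sites.

\subsection{World lines}

Write $\HH=V-\sum_x\tau_x$ with $V$ diagonal. Expanding $\langle e^{-t\HH}\rangle=1$ in the hopping defines a stationary Markov process $\mathcal C_t$, $t\in\mathbb R$, on particle configurations. A history on $[t,t']$ with jumps at times $t_1,\dots,t_n$ has weight
\begin{equation}
\psi(\mathcal C_t)\,\psi(\mathcal C_{t'})\,e^{-\int_t^{t'}V(\mathcal C_s)ds}\;2^{-n}dt_1\cdots dt_n .
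\label{eq:path}
\end{equation}
We denote its law, at fixed disorder, by $\mathbf P$. Site $x$ is occupied at a given time with probability $\rho_x$.

Let $U_t$ be diagonal and let $\theta_x(t)\ge0$, both piecewise constant and of bounded support in time. Inserting them in Eq.~\eqref{eq:path} and bounding each resulting semigroup by its norm gives
\begin{equation}
\ln\mathbf E\exp\Big[\int U_t\,dt+\sum_{{\rm jumps}\,(x,t)}\theta_x(t)\Big]
\le-\int\min{\rm spec}\Big[\HH-U_t-\sum_x(e^{\theta_x(t)}-1)\tau_x\Big]dt .
\label{eq:FK}
\end{equation}

\subsection{A local energy inequality}

The chain has no uniform gap, but a part of it may have one. To exploit this, divide an interval into consecutive \emph{cells} $k$. Let $H_k$ collect the bond and potential terms of Eq.~\eqref{eq:HH} inside cell $k$. In each cell choose a trial state whose end sites are empty, and call its energy $\mathcal E_k$.

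\begin{lemma}
\label{lem:local}
Suppose that $H_k-\mathcal E_k\ge A_k-\eta_k$, where the operator $A_k$ satisfies $A_k\ge g_kn_y$ at each end site $y$ of cell $k$, with $g_k>0$. Let the weights $\omega_k\in[0,1]$ obey $\omega_{k'}\le(1+g_k/2)\,\omega_k$ for all adjacent $k,k'$. Then
\begin{equation}
\HH\ge\sum_k\omega_k\left(\tfrac12A_k-\eta_k\right)-\tfrac12(\omega_{\rm first}+\omega_{\rm last}).
\end{equation}
For cells with $\omega_k=1$, $\frac12A_k$ may be replaced by $A_k$.
\end{lemma}

\begin{proof}
For a set $S$ of cells, write $\HH=H_{\rm out}+\sum_{k\in S}H_k+H_{\rm cut}$. Here $H_{\rm cut}\ge0$ contains the bonds at the borders of the cells of $S$. Take the partial expectation of $\HH\ge0$ in the product of their trial states. A bond between two cells of $S$ gives zero, and a bond from $S$ to an outside site $y$ gives $n_y/2$. Hence $H_{\rm out}+\sum_S\mathcal E_k+\frac12\sum n_y\ge0$, and
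\[
\HH\ge\sum_{k\in S}(A_k-\eta_k)-\tfrac12\sum_{\text{bonds leaving }S}n_y .
\]
Apply this to $S=\{k:\omega_k>s\}$ and integrate over $s\in[0,1]$. The two outermost bonds cost at most $\frac12(\omega_{\rm first}+\omega_{\rm last})$. A bond entering cell $k$ from $k'$ costs $\frac12(\omega_{k'}-\omega_k)_+n_y\le\frac14\omega_kA_k$, and costs nothing if $\omega_k=1$.
\end{proof}

Ground-state properties of gapped regions in arbitrary surroundings are also the subject of Refs.~\cite{HTW,BDDF}, and Ref.~\cite{BDDF} likewise relies on the variational principle.

\section{How polarized can a spin be?}
\label{sec:lower}

We first show that an interval which binds a magnon has an appreciable density, and that density cannot decay faster than exponentially. We then locate such intervals.

\subsection{Seeds and their tails}

An interval in $\{2,\dots,L-1\}$ is a \emph{seed of strength} $\beta>0$ if it supports a normalized real $f$ with $\hh[f]\le-\beta$.

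\begin{lemma}
\label{lem:seed}
If $|\mu|\le1$, some site $y$ in or next to a seed of strength $\beta$ has $\rho_y\ge\beta/(2W+14)$.
\end{lemma}

\begin{proof}
Let $B=\sum_xf_xb_x$. With $(x,y)$ running over ordered pairs of neighbors,
\[
[B,[\HH,B^\dagger]]=2\sum_x(h_x+\mu)f_x^2S^z_x+\sum_{(x,y)}(\Delta f_x+f_y)\left(f_y\,b^\dagger_xb_y-2f_xS^z_xS^z_y\right).
\]
Its expectation in $\psi$ is $\langle B\HH B^\dagger+B^\dagger\HH B\rangle\ge0$. Its expectation in the empty state is $\hh[f]\le-\beta$. Let $\bar\rho$ be the largest density in or next to the seed. Each of $\langle S^z_x\rangle$, $\langle S^z_xS^z_y\rangle$ and $\langle b^\dagger_xb_y\rangle$ differs from its empty-state value by at most $\bar\rho$. The absolute coefficients sum to at most $2(W+1)+8+4$.
\end{proof}

\begin{lemma}
\label{lem:tail}
For any two sites at distance $d\ge1$,
\begin{equation}
\rho_x\ge\frac{\rho_y^4}{16\,d^2\,(4W+6)^{2d}} .
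\end{equation}
\end{lemma}

The proof combines a path-integral lower bound, in the spirit of Carmona and Simon~\cite{CS}, with the path switching of Karlin and McGregor~\cite{KM}.

\begin{proof}
Say $y=x+d$. Put $\Omega=2W+3$ and $t=d/\Omega$. Site $y$ is occupied at both times $\pm t$ with probability $\langle n_ye^{-2t\HH}n_y\rangle\ge\rho_y^2$. The mean rate of jumps onto $x$ is $\frac12\sum_{z=x\pm1}\langle b^\dagger_xb_z\rangle\le\sqrt{\rho_x}$. So $x$ is occupied at some time in $[-t,t]$ with probability at most $\rho_x+2t\sqrt{\rho_x}\le2d\sqrt{\rho_x}$. Let $\mathcal G$ be the event that $y$ is occupied at $\pm t$ and that $x$ is empty throughout $[-t,t]$. Then
\[
\mathbf P(\mathcal G)\ge\rho_y^2-2d\sqrt{\rho_x}.
\]

Add an auxiliary nearest-neighbor path $\xi$ on $[-t,t]$ that starts at $y$, with weight $\frac12dt$ per jump. All such paths have total weight at most $e^{2t}$. Those that make exactly $d$ left steps before time $0$ and $d$ right steps afterwards have weight $[(t/2)^d/d!]^2$.

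Take such a $\xi$ and a history in $\mathcal G$. Let $X(s)$ be the world line of the first particle to the right of $x$. Since $X(\pm t)\le\xi(\pm t)$ and $X(0)>\xi(0)=x$, there is a maximal time interval around $0$ on which $\xi<X$. Exchange the two paths on this interval. The sites in $[x,X)$ are empty, so the new history is allowed. It has the same end configurations, and $x$ is occupied at time $0$.

The map is injective: it is undone by exchanging the auxiliary path with the world line through $(x,0)$, on the maximal interval around $0$ where they differ. It preserves the combined set of jump times. Moving one particle changes $V$ by at most $2W+2$. Therefore
\[
\mathbf P(\mathcal G)\,[(t/2)^d/d!]^2\le e^{2t\Omega}\rho_x .
\]
With $d!\le e\sqrt d\,(d/e)^d$, this gives $\rho_y^2\le2d\sqrt{\rho_x}+e^2d\,(2\Omega)^{2d}\rho_x$. One of the two terms is at least $\rho_y^2/2$, and either case implies the claim.
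\end{proof}

If a seed of strength $\beta$ and its two neighbors lie within distance $d$ of $x$, the two lemmas give
\begin{equation}
-\ln\rho_x\le2d\ln(4W+6)+2\ln(4d)+4\ln\frac{2W+14}{\beta}.
\label{eq:master}
\end{equation}
Some site always has $\rho_y\ge\frac12$, so Lemma~\ref{lem:tail} also gives $-\ln\delta_{\min}=O(L)$ in every sample. Samples with $|\mu|>\mu_L$ thus contribute $o(1)$ to $\Lambda_L$, and we may assume $|\mu|\le\mu_L$.

\subsection{Distance to the nearest seed}

On a block of $n$ sites we use $f_x=\sqrt{2/(n+1)}\,\sin[\pi x/(n+1)]$, for which $\kin[f]\le5/n^2$.

\emph{Below the threshold.} For large $L$, $v_x\le-\eps/2$ at all interior sites. Every block of $n=\lceil\sqrt{20/\eps}\,\rceil$ sites is then a seed of strength $\eps/4$. Equation~\eqref{eq:master} with $d=n+2$ gives the upper bound in (a).

In the remaining cases we tile the interior with blocks and give a condition on the fields of a block that makes it a seed. Suppose the condition fails with probability at most $p<1$. A run of $i$ failures, for either spin direction, occurs with probability at most $2Lp^i$. The longest run therefore has mean at most
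\begin{equation}
\frac{\ln2L}{\ln(1/p)}+1+\frac1{1-p}.
\label{eq:runs}
\end{equation}

\emph{At and just above the threshold.} Put $\eps'=\eps+\mu_L$ and $n=\lceil\eps'^{-1/2}\rceil$. We have $v_x\le\eps'-(h_x+W)$. Also $f_x^2\ge1/(n+1)$ on $n'\ge n/2$ middle sites, so
\[
\hh[f]\le6\eps'-\frac1{n+1}\sum_{\rm middle}(h_x+W).
\]
The block is a seed of strength $\eps'$ unless the sum is below $7\eps'(n+1)\le28\eps'n'$. By the volume of a simplex, this has probability at most $(14\eps'n'/W)^{n'}/n'!\le(14e\eps'/W)^{n'}$. For small $\eps'$ we may thus take $p=\eps'^{\,n/4}$. Equations~\eqref{eq:master} and \eqref{eq:runs} yield
\[
\Lambda_L\le\frac{C\ln L}{\ln(1/\eps')}+\frac{C}{\sqrt{\eps'}} .
\]
For $\eps=0$ this is the upper bound in (b). For small $\eps>0$ it is the upper bound in Eq.~\eqref{eq:onset}.

\emph{Arbitrary disorder.} A block of $n=\lceil\sqrt{20/\Ws}\,\rceil$ sites with all $h_x\ge0$ is a seed of strength $\Ws/4$. Taking $p=1-2^{-n}$ shows that $\gamma_+<\infty$.

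\emph{Strong disorder.} Let $W>1$. A single site with $h_x\ge2\beta-\Delta$ is a seed of strength $\beta$, so $p=(W-\Delta+2\beta)/2W$. A run of failures that touches an end of the chain has bounded mean. In any other run, each site is within half the run length, plus one, of a seed. Letting $L\to\infty$ and then $\beta\to0$ gives
\begin{equation}
\gamma_+\le\frac{\ln(4W+6)}{\ln[2W/(W-\Delta)]}.
\label{eq:gplus}
\end{equation}

\section{Chain breaking above the saturation field}
\label{sec:above}

We now show that a run of fields beyond saturation freezes its central spin, whatever the state of the rest of the chain. The method is Agmon's~\cite{Agmon}, with a weight that follows only the deepest particle. Sites are numbered from the center of the run.

\begin{proposition}
\label{prop:run}
Let $s>0$ and $0<\lambda<\arcosh(1+s)$. There are $r_0$ and $C'$, depending only on $s$ and $\lambda$, such that $v_x\ge s$ for all $|x|\le r+r_0$ implies $\rho_0\le C'e^{-2\lambda r}$.
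\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:local} to single-site cells with empty trial states. Take $A_x=sn_x$, $\eta_x=0$ and $\omega_x=(1+s/2)^{-(|x|-r)_+}$. This gives
\[
\HH\ge s\sum_{|x|\le r}n_x-\eta,\qquad\eta=(1+s/2)^{-r_0}.
\]
Let $F(\mathcal C)=\exp[\lambda\max_{x\in\mathcal C}(r-|x|)_+]$. Since $\HH\psi=0$,
\[
\HH[F\psi]=\tfrac12\sum_{\{\mathcal C,\mathcal C'\}}[F(\mathcal C)-F(\mathcal C')]^2\,\psi(\mathcal C)\psi(\mathcal C'),
\]
where the sum is over unordered pairs related by one jump. A nonzero square equals $2(\cosh\lambda-1)F(\mathcal C)F(\mathcal C')$. From any configuration at most two jumps change $F$: the two jumps of the particle nearest the origin, or the two inward jumps if there is a tie. Hence $\HH[F\psi]\le(\cosh\lambda-1)\|F\psi\|^2$.

On the other hand, $F=1$ when $[-r,r]$ is empty, so $\HH[F\psi]\ge(s-\eta)\|F\psi\|^2-s$. Choose $r_0$ so that $\eta<1+s-\cosh\lambda$. Then
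\[
e^{2\lambda r}\rho_0\le\|F\psi\|^2\le\frac{s}{1+s-\cosh\lambda-\eta}.\qedhere
\]
\end{proof}

Let $W>\Ws$ and $s<s'<\eps$. A site has $h_x\le-\Ws-s'$ with probability $p=(\eps-s')/2W$. It then has $v_x\ge s$ as soon as $|\mu|\le s'-s$. Fix $\vartheta<1$ and divide the central half of the chain into blocks of $\lfloor\vartheta\ln L/\ln(1/p)\rfloor$ sites. Each block consists entirely of such sites with probability at least $L^{-\vartheta}$, so one of them does with probability tending to one.

Since $-\ln\delta_{\min}\ge0$ in every sample, Proposition~\ref{prop:run} gives $\gamma_-\ge\vartheta\lambda/\ln(1/p)$. Taking limits in $\vartheta$, $\lambda$ and $s'$ proves Eq.~\eqref{eq:explicit}. The choice $s=W/\ln W$, together with Eq.~\eqref{eq:gplus}, proves $\gamma_\pm/\log_2W\to1$.

\section{Scaling near the saturation field}
\label{sec:scaling}

Near $\Ws$, Eq.~\eqref{eq:explicit} is only of order $\sqrt\eps/\ln(1/\eps)$. The reason is that particles near the chemical potential penetrate a distance $\eps^{-1/2}$ into an empty interval. To do better we keep these particles away. We surround the interval by an array of wells, each binding exactly one particle. This array is a Mott insulator, and its own particles lie a fixed energy below the chemical potential.

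\subsection{One well}

Consider a cell $\{-a_-,\dots,a_+\}$ with $\nu$ sites. We call the origin its \emph{well} and $a_\pm$ its \emph{arms}. Let $H^0$ be its Hamiltonian for the potential $v_x=-w\delta_{x,0}$, and let $N$ be its particle number. Given a radius $R\le\min a_\pm$, let $Z$ project onto the configurations that have either no particle, or exactly one particle, located at $|x|\ge R$.

\begin{lemma}[Appendix~\ref{app:well}]
\label{lem:well}
There are $w\in(0,\Ws/2)$, $c_1\in(0,1)$ and $R_1$, depending only on $\Delta$, with the following property. For $R\ge R_1$ there is a one-particle state supported on $|x|<R$ whose energy $\mathcal E^0$ satisfies
\begin{equation}
H^0-\mathcal E^0\ge c_1Z+\frac{c_1}{\nu^2}\,N\,\one_{N\ge2}-e^{-c_1R}.
\end{equation}
\end{lemma}

\subsection{A shielded empty interval}

Let $a$ be a large integer, to be fixed in terms of $\Delta$. Let the integer $\ell$ be large in terms of $a$, and set
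\[
m=\lceil\sqrt\ell\,\rceil,\qquad\sigma=\frac{c_1}{8\ell^2}.
\]
We build a mirror-symmetric array of cells, each carrying a label $j$. Going outward from the center, each half consists of
\begin{itemize}
\item \emph{core} cells with labels $j=m,m-1,\dots,a^4$, followed by
\item a \emph{shield} of $2\ell$ cells, all with label $j=a^4$.
\end{itemize}
A cell with label $j$ has radius and arms equal to $R_j=\lceil j^{1/4}\rceil$. The only exception is the inner arm of each of the two central cells, which has length $\ell$. These two arms form the empty interval. The array has $O(a\ell)$ sites. Its wells are spaced more widely toward the center, so that errors near the empty interval are small compared with its gap, which is of order $\ell^{-2}$.

Put $v^0_x=-\sigma-w$ at the wells and $v^0_x=-\sigma$ elsewhere. We require
\begin{equation}
\begin{aligned}
&v_x\ge v^0_x&&\text{on the whole array},\\
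&v_x\le v^0_x+j^{-6}&&\text{at distance less than $R_j$ from a well with label $j$}.
\end{aligned}
\label{eq:pattern}
\end{equation}

\begin{proposition}
\label{prop:shield}
There are $a$ and $\ell_0$, depending only on $\Delta$, such that Eq.~\eqref{eq:pattern} with $\ell\ge\ell_0$ implies $\rho_{x_0}\le e^{-c\ell}$ at either central site $x_0$. The fields outside the array are arbitrary.
\end{proposition}

\begin{proof}
\emph{Step 1: energy inequalities.} Constants in this step do not depend on $a$. Consider a cell $k$ with label $j$ and $\nu_k\le2\ell$ sites. Use the trial state of Lemma~\ref{lem:well}. Equation~\eqref{eq:pattern} gives $H_k\ge H^0-\sigma N_k$ and $\mathcal E_k\le\mathcal E^0-\sigma+j^{-6}$. Moreover $\sigma\le c_1/(2\nu_k^2)$, and $e^{-c_1R_j}\le j^{-6}$ for large $a$. Thus $H_k-\mathcal E_k\ge A_k-\eta_k$ with
\[
A_k=c_1Z_k+g_k\one_{N_k\ge2},\qquad g_k=c_1/\nu_k^2,\qquad\eta_k=2j^{-6}.
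\]
The projector $Y_k=Z_k+\one_{N_k\ge2}$ dominates $\one_{N_k\ne1}$ and the occupation of each end site. Since $A_k\ge g_kY_k$, Lemma~\ref{lem:local} applies. Write $g=c_1/(2a+1)^2$ for the value of $g_k$ in the shields.

Let $S$ be any set of cells among the inner $\ell$ cells of a shield. Choose $\omega_k=(1+g/2)^{-{\rm dist}(k,\,S\cup{\rm core})}$, with distance counted in cells. The core errors sum to at most $Ca^{-20}$. The shield weights sum to at most $Ca^2(1+|S|)$, and each multiplies $2a^{-24}$. The end weights are at most $(1+g/2)^{-\ell}$. For large $\ell$,
\begin{equation}
\HH\ge c_1\sum_{\rm core}Z_k+g\sum_{k\in S}Y_k-Ca^{-20}(1+|S|).
\label{eq:first}
\end{equation}

Next choose $\omega_k=(j/m)^4$ in the core and $\omega_k=(a^4/m)^4(1+g/2)^{-i}$ in the $i$th cell of each shield. These weights are admissible for large $a$, because $g_k\ge c_1/(25\sqrt j)$ when $j<m$. Every core cell has $j^4g_k\ge c_1/4$; for the central cells this follows from $m^4\ge\ell^2$. After multiplication by $m^4$, the errors are at most
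\[
4\sum_{j\ge a^4}j^{-2}+Ca^{-6}+a^{16}(1+g/2)^{-2\ell}\le Ca^{-4}.
\]
Thus $m^4\HH\ge\frac{c_1}8\sum_{\rm core}Y_k-Ca^{-4}$. For large $a$, this bound and Eq.~\eqref{eq:first} with $S=\emptyset$ give
\begin{equation}
\HH\ge g_0\Big(\sum_{\rm core}Y_k-\frac14\Big),\qquad
\HH\ge c_1\Big(\sum_{\rm core}Z_k-\frac14\Big),
\label{eq:core}
\end{equation}
where $g_0=c_1/(8m^4)\ge c_1/(16\ell^2)$.

\emph{Step 2: the charge of the core is nearly conserved.} Let $t_0=\ell/4$. Equation~\eqref{eq:first} has the following consequence.

\begin{lemma}[Appendix~\ref{app:peierls}]
\label{lem:peierls}
Fix $a$ large enough, and let $I$ be a time interval of length $t_0$. With $\mathbf P$-probability at least $1-e^{-c\ell}$, the number of particles to the right of the core takes a single value on $I$, apart from a set of times of measure less than $t_0/20$. The same holds on the left.
\end{lemma}

Let $Q(t)=\sum_{\rm core}[N_k(t)-1]$ and $T=\ell^2t_0$. Cover $[0,T]$ by $2\ell^2-1$ intervals of length $t_0$, with consecutive ones overlapping by half. Except with probability $4\ell^2e^{-c\ell}$, $Q$ is constant on $90\%$ of each interval. The overlaps force these constants to agree. So there is one integer $q$ such that $Q=q$ during $90\%$ of $[0,t_0]$ and during $90\%$ of $[0,T]$.

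\emph{Step 3: a particle at the center is unlikely.} Suppose such a $q$ exists and $x_0$ is occupied at time $0$. There are three cases.

(1) $q\ge1$. Then $\sum_{\rm core}Y_k\ge1$ during $90\%$ of $[0,T]$. Apply Eq.~\eqref{eq:FK} with $U_t=g_0(\sum_{\rm core}Y_k-\frac14)$ on $[0,T]$. By Eq.~\eqref{eq:core} and Markov's inequality, this event has probability at most $e^{-g_0T/2}\le e^{-c\ell}$.

(2) The particle reaches distance $r=\lceil\ell/2\rceil$ from $x_0$ before time $t_0$. Then $r$ prescribed jumps occur in order, in one of two directions. Each jump operator has norm $\frac12$ and $\|e^{-t\HH}\|\le1$. The expected number of such sequences is therefore at most $2(t_0/2)^r/r!\le2(e/4)^r$.

(3) $q\le0$ and case (2) does not occur. During $[0,t_0]$ the particle stays in the central cells, farther than $R_m$ from their wells. Consider a time at which $Q\le0$. If the particle is alone in its cell, that cell has $Z_k=1$. If it is not alone, some other core cell is empty. So $\sum_{\rm core}Z_k\ge1$ during $90\%$ of $[0,t_0]$. As in case (1), the second inequality in Eq.~\eqref{eq:core} bounds the probability by $e^{-c_1t_0/2}$.

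Adding these probabilities and that of Step 2 gives $\rho_{x_0}\le e^{-c\ell}$ for large $\ell$.
\end{proof}

\subsection{Occurrence in a random sample}

Let $\eps$ be small, set $\zeta=W-\Ws+\sigma$, and suppose $0<\zeta\le\frac12$. Equation~\eqref{eq:pattern} holds if $v_x\in[v^0_x,v^0_x+\zeta_x]$ at every site. Here $\zeta_x=\min(\zeta,j^{-6})$ where there is an upper constraint, and $\zeta_x=\zeta$ elsewhere. These windows lie in $[-\Ws,W-\Ws]$. For $-\mu_L\le\mu\le0$ they correspond to allowed values of $h_x$.

The chemical potential depends on the whole sample, so we treat all its values at once. Divide $[-\mu_L,0]$ into $O(m^6/\zeta)$ intervals of length at most $\frac12\min_x\zeta_x$. For each interval, there are windows for the $h_x$, of widths $\zeta_x/2$, that imply Eq.~\eqref{eq:pattern} for every $\mu$ in it. Only $O(\ell^{5/8})$ core sites have an upper constraint. A given block therefore meets its windows with probability
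\[
\prod_x\frac{\zeta_x}{4W}\ge\zeta^{C\ell}.
\]

Suppose this is at least $L^{-1/2}$. Then $\ell=O(\ln L)$, and the number of $\mu$ intervals is at most polynomial in $L$. The central half of the chain contains at least $cL/\ln L$ disjoint blocks. With probability tending to one, it contains the pattern for every $\mu$ interval, and also the spin-flipped patterns, which serve for $\mu\ge0$. Proposition~\ref{prop:shield} and Lemma~\ref{lem:mu} give, for large $L$,
\begin{equation}
\Lambda_L\ge c\ell\quad\text{whenever}\quad\ell\ge\ell_0,\quad0<\zeta\le\tfrac12,\quad C\ell\ln(1/\zeta)\le\ln L .
\end{equation}
It remains to choose $\ell$.
\begin{itemize}
\item For $W=\Ws-\eps$, take $\ell=\lfloor\sqrt{c_1/(16\eps)}\rfloor$. Then $\zeta\ge\eps$, which gives the lower bound in (a).
\item For $W=\Ws$, we have $\zeta=c_1/(8\ell^2)$. Taking $\ell=\lfloor c\ln L/\ln\ln L\rfloor$ gives the lower bound in (b).
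\item For $W=\Ws+\eps$, we have $\zeta\ge\eps$. Taking $\ell=\lfloor c\ln L/\ln(1/\eps)\rfloor$ gives the lower bound in Eq.~\eqref{eq:onset}.
\end{itemize}
This completes the proof of the Theorem.

\section{Discussion}
\label{sec:discussion}

\subsection{Weak-link regime}

Take $\Delta=-3/4$, the main case of Ref.~\cite{CCALL}. Equation~\eqref{eq:explicit} gives $\gamma_->0.07$ at $W=0.30$ (with $s=0.03$) and $\gamma_->0.12$ at $W=0.35$ (with $s=0.06$). These bounds are unconditional. That both points lie in the SF rests on the numerical value of $W_c$~\cite{Doggen}. Given that value, $\delta_\infty$ vanishes on the whole superfluid interval $0.25\le W<W_c$, and $\gamma$ cannot jump from zero at $W_c$.

This concerns the infinite-size extrapolation and does not question the finite-size data. Reference~\cite{CCALL} finds that effective exponents cross near $W_c$. Our results do not explain that crossing, and they do not exclude a singularity of $\gamma$ at $W_c$.

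At strong disorder, the Theorem proves the logarithmic growth of $\gamma$ suggested by the toy model of Refs.~\cite{Dupont,CL}. It fixes the coefficient of $\ln W$ to $1/\ln2\approx1.44$ for every $|\Delta|<1$. The value fitted on short chains in Ref.~\cite{CCALL} is $1.55(5)$.

\subsection{Weak-disorder regime}

For $W<\Ws$ the chain does not break. This includes the Anderson insulator at $\Delta=0$ and $W=0.9$, where Ref.~\cite{CCALL} reads the data as indicating $\delta_\infty=0$. The alternative raised there is the correct one: extreme densities distinguish the glass below $\Ws$ from the glass above it. This need not signal a phase transition, since for free fermions all states are localized on both sides.

Two features near $\Ws$ matter for interpreting data. First, the limiting deviation lies between $e^{-C/\sqrt\eps}$ and $e^{-c/\sqrt\eps}$. It is far below the deviation of a clean chain in a uniform field $W$, which is of order $\sqrt\eps$~\cite{YY} and serves as a reference value in Ref.~\cite{CCALL}. Second, this essential singularity has the BKT form, yet it also occurs at $\Delta=0$, where there is no transition. A BKT-like singularity in extreme statistics is therefore not by itself evidence of BKT criticality.

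\section{Summary and outlook}
\label{sec:outlook}

The ground state of the random-field XXZ chain exhibits chain breaking exactly when $W\ge1+\Delta$. We obtained upper and lower bounds of the same order on $\ln\delta^{\rm typ}_{\min}$ below, at and above this threshold, and the exact leading behavior of the exponent at strong disorder.

We have not shown that $\gamma_-=\gamma_+$, or that $\Lambda_L$ converges for $W<\Ws$. The constants in Sec.~\ref{sec:scaling} are far from optimal, so the threshold laws may appear only in very long chains. The shield construction also suggests that $\gamma$ depends on how well the medium around an empty interval transmits particles. Whether the SF-BG transition leaves a trace in $\gamma$ through this dependence is an open question.

\appendix

\section{Convexity and the chemical potential}
\label{app:mu}

\subsection{Proof of Lemma~\ref{lem:mu}(i)}

We use the gate-by-gate strategy of quantum Lee-Yang theorems~\cite{SF}. At $\Delta=-1$ the argument is that of Borcea, Br\"and\'en and Liggett for the exclusion process~\cite{BBL}, and we claim no novelty for it. A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We need two facts.
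\begin{enumerate}
\item A homogeneous quadratic polynomial with nonnegative coefficients is stable if its Hessian has exactly one positive eigenvalue~\cite{COSW}.
\item Let $\mathcal T$ be a linear map on polynomials of degree at most one in each $z_x$. If $\mathcal T[\prod_x(z_x+y_x)]$ is stable in $(z,y)$, then $\mathcal T$ sends stable polynomials to stable polynomials or to zero~\cite{BB}.
\end{enumerate}

Represent a configuration $\mathcal C$ by $\prod_{x\in\mathcal C}z_x$. The exponential of a field term rescales a variable by a positive number, and so preserves stability. The bond gate $\exp\{t[\tau_1-\Delta(S^z_1S^z_2-\frac14)]\}$, $t>0$, sends $(z_1+y_1)(z_2+y_2)$ to
\[
z_1z_2+y_1y_2+p\,(z_1y_2+z_2y_1)+q\,(z_1y_1+z_2y_2),
\]
where $p\pm q=e^{t(\Delta\pm1)/2}$. The Hessian has eigenvalues $1+p+q$, $1-p-q$, $-1+p-q$ and $-1-p+q$. For $|\Delta|<1$ only the first is positive, so the gate preserves stability.

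By the Trotter formula and Hurwitz's theorem, $e^{-tH}\prod_x(1+z_x)$ is stable. Setting all $z_x=z$ gives a polynomial $\sum_N\Xi_N(t)z^N$ with only real roots. Newton's inequalities imply $\Xi_N^2\ge\Xi_{N-1}\Xi_{N+1}$. Here $\Xi_N(t)$ is the sum of all matrix elements of $e^{-tH}$ in sector $N$. The ground state of that sector is positive, so $-t^{-1}\ln\Xi_N(t)\to E_N$. Hence $2E_N\le E_{N-1}+E_{N+1}$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:mu}(ii)}

We use rare, nearly clean blocks as a reservoir, as in the theorem of inclusions~\cite{PPST}. Let $G(u)=\min{\rm spec}(H-uS^z_{\rm tot})$. This function is concave, and $G(u)\le E_{L/2}=G(\mu)$. So $\mu\ge\mu_L$ implies $G(\mu_L)\ge G(0)$. By spin-flip symmetry it suffices to bound the probability of this last event.

For $|\Delta|<1$, the clean ground-state energy per site at small magnetization $M$ per site exceeds its minimum by $O(M^2)$~\cite{YY}. The clean energy density in a field $u$ therefore obeys $e(u)\le e(0)-\chi u^2$ for small $u$, with some $\chi>0$. Each bond has norm less than one. Tiling the line by blocks then shows that the ground-state energy of a clean open block of $n$ sites is within $1$ of $ne(u)$.

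Divide the chain into blocks of $n=\lceil8/(\chi\mu_L^2)\rceil$ sites. Call a block quiet if all its fields satisfy $|h_x|\le1/n$. This has probability $(nW)^{-n}=L^{-o(1)}$. Cut the bonds at both ends of each quiet block. The cuts change $G(\mu_L)-G(0)$ by at most $4$ per quiet block. Each such block contributes at most $-\chi\mu_L^2n+2+1\le-5$.

Conditionally on all $|h_x|$, the mean ground-state energy of the remaining pieces is even and concave in $u$. Its contribution is therefore nonpositive, and
\[
\overline{G(\mu_L)-G(0)}\le-\lfloor L/n\rfloor(nW)^{-n}=-L^{1-o(1)}.
\]
Changing one field changes $G(\mu_L)-G(0)$ by at most $2W$. The bounded-differences inequality~\cite{McD} bounds the probability of exceeding the mean by $s$ by $\exp[-s^2/(2W^2L)]$. This proves the claim. \hfill$\square$

\section{A shallow well binds exactly one particle}
\label{app:well}

We prove Lemma~\ref{lem:well}. In this appendix $C$ is an absolute constant and all vectors are real. We take $w$ small, and then $R_1\ge1/w$ large. Write $(\nabla u)_x=u_{x+1}-u_x$ on the bonds of the cell, so that $\kin[u]=\frac12\|\nabla u\|^2$.

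\subsection{Zero or one particle}

The operator $\hh=\kin-w\delta_{x,0}$ has ground-state energy $-\Gamma=1-\cosh\kappa$ and normalized ground state
\[
\phi_x=\phi_0\,\frac{\cosh\kappa(a_\pm+\frac12-|x|)}{\cosh\kappa(a_\pm+\frac12)}\quad(\pm x\ge0),\qquad
2w=\sinh\kappa\sum_\pm\tanh\kappa(a_\pm+\tfrac12).
\]
As both arms grow, $\sinh\kappa\to w$ and $\phi_0^2\to\tanh\kappa$. For large $R_1$ we thus have $w/2\le\kappa\le2w$, and
\begin{equation}
\Gamma\ge\frac{w^2}8,\qquad\phi_0^2\le2w,\qquad\phi_x^2\le Cwe^{-w|x|},\qquad(\nabla\phi)_x^2\le Cw^3e^{-w|x|}.
\label{eq:phi}
\end{equation}

If $u\perp\phi$, then $\langle u,\hh\phi\rangle=0$, that is, $wu_0\phi_0=\langle u,\kin\phi\rangle$. Use the Cauchy-Schwarz inequality and $\kin[\phi]=w\phi_0^2-\Gamma\le\frac{15}{16}w\phi_0^2$. This gives
\begin{equation}
wu_0^2\le\tfrac{15}{16}\,\kin[u],\qquad\kin[u]\le16\,\hh[u]\qquad(u\perp\phi).
\label{eq:perp}
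\end{equation}
Such a $u$ changes sign, so $\|u\|^2\le\nu^2\|\nabla u\|^2$. The second eigenvalue of $\hh$ is therefore at least $1/(32\nu^2)$.

Take the normalized vector $(1-Z)\phi$ as trial state. Since $\|Z\phi\|^2\le Ce^{-wR}$, its energy obeys $\mathcal E^0\le-\Gamma+Ce^{-wR}$. In the one-particle sector,
\[
\hh+\Gamma\ge\Gamma\,(1-|\phi\rangle\langle\phi|)\ge\tfrac12\Gamma Z-\Gamma\|Z\phi\|^2 .
\]
In the empty sector, $H^0+\Gamma=\Gamma Z$. This proves the lemma for $N\le1$ if $c_1\le w^2/16$ and $R_1$ is large.

\subsection{Two or more particles}

By the Jordan-Wigner transformation, a two-particle state is an antisymmetric function $\Psi(x,y)$. Let $D$ project onto $|x-y|=1$. Then
\[
H^0+\Gamma=\mathcal F+\Delta D,\qquad\mathcal F=\hh_1+\hh_2+\Gamma\ge\frac1{32\nu^2}.
\]
Positivity of $\sum_xK_x$ reads $D\le\kin_1+\kin_2$. We claim that
\begin{equation}
D\le(1+C\sqrt w)\,\mathcal F .
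\label{eq:contact}
\end{equation}

Let $P_1$ and $P_2$ be the spectral projectors of $\hh$ on $[0,w]$ and $(w,\infty)$. Combine Eq.~\eqref{eq:perp} with the elementary bound $u_x^2\le\|u\|^2/\nu+2\|u\|\|\nabla u\|$. This gives
\begin{align}
&u_x^2\le C\sqrt w\,\|u\|^2,\qquad(\nabla u)_x^2\le Cw^{3/2}\|u\|^2&&(u=P_1u),\label{eq:low}\\
&\kin[u]=\hh[u]+wu_0^2\le(1+C\sqrt w)\,\hh[u]&&(u=P_2u).\label{eq:high}
\end{align}
The gradient bound uses $(\nabla u)_x^2\le4\|\nabla u\|\|\kin u\|$ and $\|\kin u\|\le\|\hh u\|+w|u_0|\le2w\|u\|$.

Decompose $\Psi=\Psi_0+\Psi_1+\Psi_2$ into antisymmetric parts that are orthogonal for $\mathcal F$:
\[
\Psi_0=\frac{\phi\otimes u-u\otimes\phi}{\sqrt2},\qquad\Psi_1=\Psi'+\Psi'',\qquad\Psi_2=(P_2\otimes P_2)\Psi .
\]
Here $u\perp\phi$, $\Psi'=[P_1\otimes(P_1+P_2)]\Psi$ and $\Psi''=(P_2\otimes P_1)\Psi$.

For $\Psi_0$ we have $\mathcal F[\Psi_0]=\hh[u]$. Equation~\eqref{eq:perp} gives $u_x^2\le(2/w+4|x|)\,\kin[u]$. With Eq.~\eqref{eq:phi},
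\[
D[\Psi_0]=\sum_x\left[\phi_x(\nabla u)_x-u_x(\nabla\phi)_x\right]^2\le Cw\,\kin[u]\le Cw\,\mathcal F[\Psi_0].
\]

For $\Psi_1$, antisymmetry gives $D[\Psi_1]=2\sum_x(\nabla_2\Psi_1)(x,x)^2$. Apply the first bound of Eq.~\eqref{eq:low} to the first variable of $\nabla_2\Psi'$. Apply the second bound to the second variable of $\Psi''$. Then
\[
D[\Psi_1]\le C\sqrt w\,\kin_2[\Psi']+Cw^{3/2}\|\Psi''\|^2\le C\sqrt w\,\mathcal F[\Psi_1].
\]
The last step uses $\kin_2[\Psi']\le16\mathcal F[\Psi']$, $w\|\Psi''\|^2\le\mathcal F[\Psi'']$ and $\mathcal F[\Psi_1]=\mathcal F[\Psi']+\mathcal F[\Psi'']$.

For $\Psi_2$, the inequality $D\le\kin_1+\kin_2$ and Eq.~\eqref{eq:high} give $D[\Psi_2]\le(1+C\sqrt w)\,\mathcal F[\Psi_2]$.

Thus $D[\Psi_i]\le\alpha_i\mathcal F[\Psi_i]$ with $\sum_i\alpha_i\le1+C\sqrt w$. The triangle and Cauchy-Schwarz inequalities give $D[\Psi]\le(\sum_i\alpha_i)\,\mathcal F[\Psi]$, which is Eq.~\eqref{eq:contact}.

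Choose $w<\Ws/2$ so small that $|\Delta|(1+C\sqrt w)\le(1+|\Delta|)/2$. The sector energies of the cell then satisfy $E_2-E_1\ge(1-|\Delta|)/(64\nu^2)$. The cell is an XXZ chain with particular fields, so Lemma~\ref{lem:mu}(i) gives $E_N-E_1\ge(N-1)(E_2-E_1)$. For small $c_1$, this proves the lemma for $N\ge2$. \hfill$\square$

\section{Charge transport through the shield}
\label{app:peierls}

We prove Lemma~\ref{lem:peierls} by a Peierls argument in imaginary time, a method that goes back to Ginibre~\cite{Ginibre}. Number the cells of the right shield $k=1,\dots,2\ell$, starting next to the core. Until $a$ is fixed below, constants do not depend on it.

Given a history, define a defect set $\mathcal D$ in the $(k,t)$ plane. It contains the closed vertical segments $\{k\}\times[t,t']$ in whose interior $N_k\ne1$. It also contains the horizontal segment $[k,k+1]\times\{t\}$ for each jump between shield cells $k$ and $k+1$. Any jump that changes $N_k$ occurs at a point of a vertical segment. Let $\mathcal D_I$ be the union of the connected components of $\mathcal D$ that meet $\{1\}\times I$.

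\subsection{Short defects carry no net charge}

Suppose $\mathcal D_I$ has total length less than $t_0/20$. Its components are then bounded and do not reach cell $2\ell$. For a component $\mathcal K$, put
\[
q_{\mathcal K}(t)=\sum_{k:(k,t)\in\mathcal K}[N_k(t)-1].
\]
This vanishes outside the time span of $\mathcal K$. A jump between two shield cells does not change it, because both cells belong to the same component at that time.

Let $M(t)$ be the number of particles to the right of the core. A jump between the core and cell $1$ at a time in $I$ changes $M$ and exactly one $q_{\mathcal K}$, by the same amount. Hence $M(t)-\sum_{\mathcal K}q_{\mathcal K}(t)$ is constant on $I$. So $M$ takes a single value outside the time spans of the components, and these have total measure less than $t_0/20$.

\subsection{Long defects are unlikely}

Suppose instead that $\mathcal D_I$ has length at least $t_0/20$. Grow a connected set from $\{1\}\times I$ along $\mathcal D_I$. We obtain a connected union of segments, of total length at most $2t_0$, of which at least $t_0/20$ lies in $\mathcal D$. It stays in the strip $1\le k\le\ell$.

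Tile the plane by closed squares of side $B=a^3$ with integer corners. The connected set is traced by a walk of length at most $4t_0$ that starts at an endpoint of $\{1\}\times I$. Cut the walk into $n=\lceil4t_0/B\rceil$ pieces of length at most $B$. Successive pieces start in equal or neighboring squares, and each piece lies in the nine squares around its start. The set is therefore contained in one of at most $9^n$ deterministic regions. Each region is the part of the strip covered by at most $9n$ squares.

Fix such a region and let $S_t$ be its set of cells at time $t$, so that $\int|S_t|\,dt\le CnB^2$. The length of $\mathcal D$ in the region is at most
\[
\mathcal A=\int\sum_{k\in S_t}Y_k\,dt+\#\{\text{jumps between two cells of }S_t\}.
\]
On the bond joining cells $k$ and $k+1$ we have $\tau_x\le\frac12(n_x+n_{x+1})\le\frac12(Y_k+Y_{k+1})$. Take $\theta=g/3$, so that $\theta+e^\theta-1\le g$. The operator that Eq.~\eqref{eq:FK} associates with $\theta\mathcal A$ is then at least $\HH-g\sum_{k\in S_t}Y_k$. This is at least $-Ca^{-20}|S_t|$, by Eq.~\eqref{eq:first} if $S_t$ is nonempty and by $\HH\ge0$ otherwise. Hence
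\[
\mathbf E\,e^{\theta\mathcal A}\le\exp(Ca^{-20}nB^2).
\]

Markov's inequality and a union bound over the regions bound the probability of long defects by
\[
\exp\Big(n\ln9+Ca^{-20}nB^2-\frac{\theta t_0}{20}\Big)
\le\exp\left[t_0\left(Ca^{-3}+Ca^{-17}-ca^{-2}\right)\right].
\]
Fix $a$ so large that the coefficient of $t_0$ is negative and Eqs.~\eqref{eq:first} and \eqref{eq:core} hold. The bound is then $e^{-c\ell}$. The left shield is treated in the same way. \hfill$\square$

\end{document}
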